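# Continuity and Saturation of the Charge Transfer in Bilayered Electron Gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that in the thermodynamic limit a symmetric electron bilayer has no spontaneous charge imbalance, either complete or partial, and that the equilibrium imbalance is a continuous function of the bias voltage. This holds for the full Coulomb Hamiltonian at any density, layer separation and temperature. Tunneling, a perpendicular magnetic field, bounded disorder and finite well thickness are allowed. For ideal layers at zero temperature we also show that the energy needed to transfer one electron differs from its capacitor value by at most an explicit constant, independent of separation and system size. One layer empties at a finite, nonzero bias, which we bound on both sides, and it does so continuously.

---

Two parallel sheets of electrons make a capacitor whose plates are interacting quantum fluids. A dilute two dimensional electron gas has a negative compressibility [1], so exchange and correlation compete with electrostatics in deciding how the sheets share the charge. The resulting corrections to the capacitance can be large [2] and are still being worked out [3].

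In the Hartree-Fock (HF) theory of Ruden and Wu [4] this competition ends, at low density, in a charge transfer state (CTS) with all electrons in one layer. Conti and Senatore (CS) [5] proved that the CTS is never the ground state of an unbiased symmetric bilayer, because a uniform rotation of the layer pseudospins lowers its energy. Zheng, Ortalano and Das Sarma [6] reached the same conclusion within HF. The CS argument needs one layer to be exactly empty. It leaves room for a spontaneous partial transfer, and a phase with unequal layer densities did appear in the variational study of Hanna, Haas and Díaz-Vélez [7].

Less is known at finite bias. Early experiments showed an abrupt depletion of one layer [8], and CS suggested that the imbalance jumps to saturation once the bias has pushed it far enough. First order transitions have since been reported or predicted for the filling of a second subband [9,10]. On the other hand, Spivak and Kivelson [11] argued that a repulsive $1/r^3$ tail forbids phase coexistence in two dimensions, since it makes long interfaces favorable. Their argument assumes well defined phases and interfaces. Biskup, Chayes and Kivelson [12] made it rigorous for classical Ising spins in zero field (see [13] for classical continuous spins). We know of no corresponding theorem for the charge imbalance of an electron bilayer.

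In this paper we settle both questions, partial transfer and abrupt transfer, for the exact Hamiltonian. Consider $N\ge2$ electrons in a periodic square of side $L$ and area $A=N/n$, and set $r_0=(\pi n)^{-1/2}=r_sa_B$. We write $x$ for a position in the plane, $r$ for an in-plane distance, and $f^L(x)=\sum_{l\in\mathbb Z^2}f(x+lL)$ for a periodic sum. The Coulomb potential between charges whose heights differ by $s\ge0$ is

$$
v_s=v-W_s,\qquad v(x)=\frac1A\sum_{k\ne0}\frac{2\pi}{k}e^{ik\cdot x},\qquad W_s=\Big[\frac1r-\frac1{\sqrt{r^2+s^2}}\Big]^L\ge0 . \tag{1}
$$

Its Fourier transform is $2\pi e^{-ks}/k$ for $k\neq0$. At $k=0$ the background cancels the divergence and leaves the capacitor term $-2\pi s$. The Hamiltonian at bias $V$ is

$$
H=\sum_i\big(K_i+u_i-V\tau_i\big)+e^2\sum_{i<j}v_{ij},\qquad v_{ij}=v_{|z_i-z_j|}(x_{ij}), \tag{2}
$$

with $x_{ij}=x_i-x_j$, $\tau_i=z_i/d$ and $d>0$.

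The height $z$ either takes the two values $\pm d/2$, in which case $\tau$ is the usual pseudospin, or varies continuously between hard walls at $\pm d/2$. The kinetic energy $K$ may contain a uniform perpendicular magnetic field with an integer number of flux quanta. The term $u$ is any bounded one-electron operator that is local in $x$, such as tunneling, a Zeeman energy, a well profile or a disorder potential. The imbalance is $\xi=(2/N)\langle\sum_i\tau_i\rangle$. By the *ideal bilayer* we mean two planes with $u=0$, no field and temperature $T=0$.

We shall prove three statements.

(i) Let $F_N$ be the minimum of the free energy $\mathcal F(\Gamma)=\mathrm{Tr}\,H\Gamma-TS(\Gamma)$ over $N$-electron density matrices, with $T\ge0$. If two states have $\mathcal F\le F_N+\varepsilon Ne^2\sqrt n$, where $0\le\varepsilon<1$, then their imbalances obey

$$
(\xi_1-\xi_2)^2\le\frac{C}{\ln(1/\kappa)},\qquad \kappa=\max(\varepsilon,N^{-1/8}). \tag{3}
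$$

The constant $C$ depends on $n$, $d$, the mass and the charge, and on upper bounds for $T$, $|V|$, $\|u\|$ and the field. It does not depend on $N$ or $\varepsilon$.

In a symmetric structure at $V=0$, take the second state to be the mirror image of the first. Then every ground state has $\xi^2\le2C/\ln N$. Moreover, for large $N$ any fixed imbalance $\xi\ne0$ costs a free energy of at least $e^2\sqrt n\,\exp(-C/4\xi^2)$ per electron. Thus there is no spontaneous transfer, however partial.

In any structure, an equilibrium state at bias $V'$ is within $N|V-V'|$ of the minimum at bias $V$. Hence, for $|V-V'|<e^2\sqrt n$,

$$
\limsup_{N\to\infty}\,[\xi(V)-\xi(V')]^2\le\frac{C}{\ln\big(e^2\sqrt n/|V-V'|\big)}, \tag{4}
$$

and the imbalance cannot jump at any bias.

(ii) In the ideal bilayer, let $E(M)$ be the lowest energy at $V=0$ with $M$ electrons in the lower layer, and let $V_H=2\pi e^2nd$. For $1\le M\le N$,

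$$
\Big|E(M-1)-E(M)-V_H\frac{N-2M+1}{N}\Big|\le\Delta=\Big(3+\frac{88}{r_s}\Big)\frac{e^2}{r_0}. \tag{5}
$$

Consequently every ground state at $V\ge0$ satisfies

$$
\big|\xi-\min(1,V/V_H)\big|\le\frac{\Delta}{V_H}+\frac1N, \tag{6}
$$

and it is exactly the CTS when $V>V_+=V_H+\Delta$, whatever the size of the system.

(iii) In the ideal bilayer a finite fraction of the electrons stays in the lower layer up to a nonzero bias:

$$
1-\xi\ge\frac{(V_--V)^2}{2V_-V_+}\qquad\text{for}\quad 0\le V<V_-=e^2\Lambda\Big(d,\frac{N-1}{A}\Big), \tag{7}
$$

where

$$
\Lambda(s,\rho)=\int_0^{\pi\rho}\big(1-e^{-ts^2}\big)\Big(\frac{\pi\rho}{t}-1\Big)\frac{dt}{\sqrt{\pi t}}\ \ge\ 2\pi s\rho-4\sqrt\rho . \tag{8}
$$

The inequality in (8) follows by writing $\max(0,\pi\rho/t-1)=\pi\rho/t-\min(1,\pi\rho/t)$ and integrating over all $t>0$.

We start with the ideal bilayer, where the arguments are short, and set $e=\hbar=1$. We need a bound valid for any $M$ points:

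$$
\frac1M\sum_{i\ne j}W_s(x_{ij})\ge\Lambda\Big(s,\frac{M-1}{A}\Big). \tag{9}
$$

To obtain it, write $W_s=\int_0^\infty(1-e^{-ts^2})\,g_t\,dt/\sqrt{\pi t}$ with $g_t=[e^{-tr^2}]^L$, and put $y=\pi/(tA)$. The Fourier coefficients of $g_t$ are positive, so $\sum_{i,j}g_t(x_{ij})\ge M^2y$. Each diagonal term equals $\vartheta(y)=\sum_le^{-\pi|l|^2/y}$, which is at most $1+y$. For $y\le1$ this holds because $(\vartheta-1)/y$ increases with $y$ and $\vartheta(1)<2$. For $y>1$ it follows from $\vartheta(y)=y\,\vartheta(1/y)$. Therefore $M^{-1}\sum_{i\ne j}g_t\ge\max(0,(M-1)y-1)$, which integrates to (9).

To prove (ii) we compare both $E(M)$ and $E(M-1)$ with the energy of $N-1$ electrons near a static charge. Let $\mathcal E[U]$ be the ground state energy of $N-M$ upper and $M-1$ lower electrons in a layer-dependent potential $U(x)$. It is increasing and concave in $U$, and unchanged when $U$ is translated. Hence, for any probability density $\sigma$,

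$$
\mathcal E[U*\sigma]\ge\mathcal E[U]. \tag{10}
$$

One such density is the Poisson kernel $P_s$, with Fourier transform $e^{-ks}$. It satisfies

$$
v_z*P_s=v_{z+s}+2\pi s/A. \tag{11}
$$

From now on $U$ is the potential of a point charge at the origin of the upper layer, equal to $v$ in that layer and to $v_d$ in the other.

By (11), a charge in the lower layer produces the potential $U*P_d-2\pi d/A$, plus a term $W_{2d}$ felt only by lower electrons. Take a ground state with $M$ lower electrons, discard the kinetic energy of one of them, and regard its position as a parameter. We apply (10) to the remaining electrons. For the extra term we use (9) and (8), since the lower electrons are identical. The result is

$$
E(M)\ge\mathcal E[U]-\frac{2\pi d(N-1)}{A}+\frac{4\pi d(M-1)}{A}-4\sqrt n . \tag{12}
$$

Next we turn the static upper charge into a real electron, for which the Pauli principle must leave room. Let $\varphi$ be the lowest normalized Dirichlet mode of the disk of radius $a=r_0/4$, and let $\sigma=\varphi^2$. For $|x|=r$, averages over a circle $|y|=\rho\le a$ obey

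$$
\overline{(|x-y|^2+a^2)^{-1/2}}\le\big[(r^2+\rho^2+a^2)^2-4r^2\rho^2\big]^{-1/4}\le\frac1r,\qquad
\overline{|x-y|^{-1}}\ge\frac1{\max(r,\rho)} . \tag{13}
$$

The first bound is the Schwarz inequality. The second is Jensen's inequality, since $\overline{\ln|x-y|}=\ln\max(r,\rho)$.

The function $v*\sigma*P_a-v-2\pi a/A$ is the periodic sum of $\sigma*(r^2+a^2)^{-1/2}-1/r$, so it is nonpositive. Convolution with $P_d$ gives the same statement for $v_d$. Thus

$$
\mathcal E[U*\sigma]\le\mathcal E[U*\sigma*P_a]\le\mathcal E[U]+2\pi an . \tag{14}
$$

Let $\Phi$ be a ground state in the potential $U*\sigma$. Few electrons can be near the origin in this state, for otherwise it would pay to move the static charge. (A similar principle gives density bounds for classical Coulomb gases [14].) Indeed, by (10) the expectation in $\Phi$ of $\sum_j(U*\sigma*P_s-U*\sigma)(x_j)$ is nonnegative. With (11) and $v_{d+s}\le v_d$ this gives

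$$
\Big\langle\sum_{j\ \rm upper}(\sigma*W_s)(x_j)\Big\rangle\le2\pi sn .
$$

Choose $b=3r_0/8$ and $s=2b$. By (13), $\sigma*W_s\ge1/b-1/s=1/(2b)$ on the disk of radius $b$. The mean number of upper electrons in that disk is therefore at most $8\pi nb^2=9/8$. For one of the two spin directions it is at most $9/16$.

Multiply $\Phi$ by $J=\prod_j\chi(x_j)$, where the product runs over upper electrons of that spin. Here $\chi$ vanishes for $r\le a$, equals 1 for $r\ge b$, and is linear in between. Then $\|J\Phi\|^2\ge7/16$. Since $\Phi$ is an eigenstate, the energy rises by

$$
\frac{\langle\sum_j|\nabla_jJ|^2\rangle}{2m\|J\Phi\|^2}\le\frac{9}{14\,m(b-a)^2}.
$$

Now add an upper electron of the same spin in the orbital $\varphi$. There is no exchange term, because the supports are disjoint. The new electron produces exactly the potential $U*\sigma$, and its kinetic energy is $j_0^2/(2ma^2)$, where $j_0<2.405$ is the first zero of the Bessel function $J_0$. With (14) we find

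$$
E(M-1)\le\mathcal E[U]+\frac1{2r_0}+\frac{88}{mr_0^2}. \tag{15}
$$

Since $4/\sqrt\pi+1/2<3$, Eqs. (12) and (15) give the upper bound in (5). The symmetry $E(M)=E(N-M)$ gives the lower bound. At bias $V$ the ground state minimizes $E(M)+VM$, and $\xi=1-2M/N$. Comparing a minimizing $M$ with $M\pm1$ yields (6), and shows that $M\ge1$ requires $V\le V_+$. This proves (ii).

Statement (iii) follows from the CS rotation with an adjustable angle $\alpha$. Rotating all pseudospins of the CTS puts a given pair in different layers with probability $\frac12\sin^2\alpha$. By (9), the energy per electron changes by at most $\frac12V(1-\cos\alpha)-\frac14V_-\sin^2\alpha$. At $\cos\alpha=V/V_-$ this equals $-(V_--V)^2/(4V_-)$. By (5), a state with $M$ lower electrons lies at most $MV_+$ below the CTS. Comparing the two estimates gives (7).

We turn to the general case and to statement (i). A uniform rotation is no longer enough, and at finite bias no symmetry relates the two states. We therefore take two copies of the system, one in each state, and exchange them inside large random domains. We shall find that the walls cost $O(\kappa)$ per electron, while the dipolar energy falls by an amount of order $(\xi_1-\xi_2)^2\kappa\ln(1/\kappa)$. The gain is the one identified in Ref. [11]. The task is to bound the cost without any assumption on screening or on the decay of correlations.

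We use units with $e=\hbar=n=1$, so that $A=N=L^2$ and $L\ge\kappa^{-4}$. The letter $C$ denotes various constants of the kind allowed in (3). We may assume that $N$ is large, since otherwise (3) is trivial.

First we bound the energy of the states involved. For a configuration of $N'\le2N$ electrons in the same cell, with $\rho_k=\sum_ie^{ik\cdot x_i}$, define

$$
Q=\sum_{i<j}\big(W_{2d}-W_{|z_i-z_j|}\big)(x_{ij})+\frac\pi A\sum_{k\ne0}\frac{e^{-2kd}}{k}|\rho_k|^2 . \tag{16}
$$

Both terms are nonnegative, and (1) gives $\sum_{i<j}v_{ij}=Q+O(N')$. A pair within any fixed in-plane distance contributes at least $1/(CR_{ij})$ to the first term, where $R_{ij}$ is its three dimensional separation.

Divide the cell into $\nu=\lceil2L\rceil^2\ge4N$ equal squares, labeled by $\alpha$. In the middle of each, place a copy $\varphi_\alpha$ of a smooth localized orbital of bounded kinetic energy. Occupying $N'$ of these at random shows that $F_{N'}\le CN$. Indeed $v_s\le v$, and the mean energy computed with $v$ is a fraction of that of the full grid. The latter is at most $CN$, because the density of the full grid has Fourier components only on its reciprocal lattice.

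Conversely, $\frac12\langle\sum_iK_i\rangle-TS\ge-T\,\mathrm{Tr}\,e^{-K/2T}\ge-CN$ for any fermion state. Every state with $\mathcal F\le F_{N'}+N$ therefore satisfies

$$
\Big\langle\sum_iK_i+Q\Big\rangle\le CN. \tag{17}
$$

The exchange of domains will slightly alter the number of electrons in each copy, so we also need

$$
|F_{N'+1}-F_{N'}|\le C\sqrt L,\qquad 0\le N'<2N. \tag{18}
$$

To remove an electron, trace it out of the equilibrium state. Subadditivity of the entropy gives

$$
F_{N'}\le F_{N'+1}-F_1-\frac{2}{N'+1}\Big\langle\sum_{i<j}v_{ij}\Big\rangle\le F_{N'+1}+C\ln N .
$$

To add an electron, let $\chi_\alpha$ be a smooth cutoff, with values in $[0,1]$, that vanishes on the support of $\varphi_\alpha$ and equals 1 outside square $\alpha$. Put $J_\alpha=\prod_i\chi_\alpha(x_i)$. At least half of the squares are empty, so $D=\sum_\alpha J_\alpha^2\ge\nu/2$. Set $j_\alpha=J_\alpha/\sqrt D$ and $B_\alpha=a^\dagger(\varphi_\alpha)j_\alpha$, and map the equilibrium state $\Gamma$ to $\sum_\alpha B_\alpha\Gamma B_\alpha^\dagger$.

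We have $\sum B_\alpha^\dagger B_\alpha=1$ and $\sum B_\alpha B_\alpha^\dagger\le2(N'+1)/\nu\le1$. The new eigenvalues thus come from the old ones through a nonnegative matrix with column sums 1 and row sums at most 1. By concavity of $-p\ln p$, the entropy does not decrease. The one-body energy rises by $O(1)$, since $\sum_{\alpha,i}|\nabla_ij_\alpha|^2\le CN'/D\le C$.

For a given configuration of the other electrons, the added one has an in-plane probability density $\sigma\le C/N$. Its interaction energy is at most $\sum_j(v*\sigma)(x_j)$. Writing $v=W_{2d}+v_{2d}$ and using the Schwarz inequality with $k\ge2\pi/L$, we bound this by $C+C(QL\int\sigma^2)^{1/2}$. Its mean is at most $C\sqrt L$ by (17), and (18) follows.

We can now construct the domains. Averaging over a random partition to control Coulomb energies goes back to Refs. [15,16]. Draw an isotropic Poisson family of straight lines in the plane, such that a segment of length $r$ is crossed on average $\kappa r/2$ times. Let $\zeta(x)=\pm1$ change sign across each line, with a random overall sign. Its covariance is $e^{-\kappa r}$. Restrict $\zeta$ to an $L\times L$ square with a uniformly random offset, and repeat it periodically.

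The covariance becomes $c_0=[w\,e^{-\kappa r}]^L$, where $w(x)$ is the overlap fraction of two such squares displaced by $x$. Since $w^L=1$,

$$
(1-\sqrt2\,r/L)\,e^{-\kappa r}\le c_0(x)\le e^{-\kappa r}, \tag{19}
$$

where $r$ is now the shortest distance in the periodic cell.

To smooth the walls, take a smooth radial $\eta$ supported in $r\le1/2$ with $\int\eta^2=1$. Define $\theta(x)\in[0,\pi/2]$ by $\cos2\theta=\zeta*\eta^2$. Then $\cos^2\theta$ and $\sin^2\theta$ are the convolutions of $\eta^2$ with the indicators of $\zeta=1$ and $\zeta=-1$, and the Schwarz inequality gives $|\nabla\theta|^2\le\int|\nabla\eta|^2$. Both $\nabla\theta$ and $\sin2\theta$ vanish unless a wall passes within distance $1/2$, an event of probability at most $C\kappa$. The covariance $c=c_0*\eta^2*\eta^2$ of $\cos2\theta$ obeys

$$
0\le\hat c(k)\le\hat c_0(k),\qquad 0\le c\le3e^{-\kappa r},\qquad |c-e^{-\kappa r}|\le2\kappa . \tag{20}
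$$

Let $\Gamma_1$ and $\Gamma_2$ be the two states in (i). We regard $\Gamma_1\otimes\Gamma_2$ as a state of $2N$ fermions carrying a second pseudospin, with Pauli matrices $q^{x},q^y,q^z$, which labels the copy. The sum of the two Hamiltonians has one-body terms that do not involve this label, and its interaction is $\frac12\sum_{i<j}(1+q_i^zq_j^z)v_{ij}$. We apply the unitary operator $\prod_i\exp[i\theta(x_i)q_i^y]$, which commutes with $u$ and with the bias. It replaces $q^z$ by $q^z\cos2\theta+q^x\sin2\theta$ and shifts the in-plane momentum by $q^y\nabla\theta$.

Terms linear in $q^x$ or $q^y$ have zero expectation, because each copy initially has a definite number of electrons. The kinetic energy therefore rises by $\langle\sum_i|\nabla\theta(x_i)|^2\rangle/2m$, whose average over the domains is at most $C\kappa N$.

The $q^xq^x$ term is an exchange integral between the one-body density matrices $\gamma_1$ and $\gamma_2$. Since $|v_{ij}|\le C(1+1/r)$, its average is bounded by

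$$
C\kappa\sum_{a=1,2}\iint\Big(1+\frac1r\Big)|\gamma_a|^2\le C\kappa\sum_{a=1,2}\mathrm{Tr}\,\gamma_a(1+K)\gamma_a\le C\kappa N .
$$

Here we used $0\le\gamma_a\le1$, Eq. (17), and the hydrogenic bound $1/r\le C(1+K)$. The last holds in a magnetic field by the diamagnetic inequality. The total averaged energy change thus satisfies

$$
\delta E\le C\kappa N+\tfrac14\langle I\rangle,\qquad I=\sum_{i\ne j}q_iq_j\,[c(x_{ij})-1]\,v_{ij}. \tag{21}
$$

The quantity $I$ is classical. It depends on two independent configurations of $N$ electrons, drawn from $\Gamma_1$ and $\Gamma_2$ and labeled $q_i=1$ and $q_i=-1$.

The heart of the proof is the following electrostatic inequality, valid for every such pair of configurations:

$$
I\le C\kappa\,Q_{12}-\frac{2\pi}{N}\,\kappa\ln\frac1\kappa\,\Big(\sum_iq_iz_i\Big)^2,\qquad
Q_{12}=N+Q_1+Q_2+{\sum}'\frac1{R_{ij}} . \tag{22}
$$

Here $Q_1$ and $Q_2$ are the values of (16) in the two copies. The primed sum runs over pairs from different copies with $r\le1$.

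The errors in its proof are controlled by a counting bound. Suppose that a pair function satisfies $|f|\le\beta\,1_{r\le1}/R+\bar f(r)$, with $\bar f$ nonincreasing. Then

$$
\sum_{i\ne j}|f_{ij}|\le C\Big(\beta+\bar f(0)+\int\bar f\,d^2x\Big)Q_{12}. \tag{23}
$$

The singular part is covered by the remark after (16). The same remark shows that the occupation numbers of the squares obey $\sum m_\alpha^2\le CQ_{12}$. The rest follows from $2m_\alpha m_{\alpha'}\le m_\alpha^2+m_{\alpha'}^2$, and the argument also applies with $\bar f^L$ in place of $\bar f$. We call a pair function *negligible* when (23) bounds its sum by $C\kappa Q_{12}$.

Let $Y_\lambda=e^{-\lambda r}/r$, whose transform is $2\pi/\sqrt{k^2+\lambda^2}$. We split the potential as

$$
v_s=g-\frac{2\pi}{A}+f_s,\qquad g=v-Y_1^L+\frac{2\pi}A,\qquad f_s=Y_1^L-W_s .
$$

The function $g$ has nonnegative Fourier coefficients. Scaling gives $v=1/r+O(1/L)$ throughout the cell, so $g=(1-e^{-r})/r+O(1/L)$.

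Consider first $g-2\pi/A$, which carries the Coulomb tail. We may include the terms $i=j$ at a cost $O(\kappa N)$, and we write $\{f\}=\sum_{i,j}q_iq_jf(x_{ij})$. Since $\sum q_i=0$, the constant contributes $-2\pi\{c\}/A\le0$. Also $\{cg\}\le\{c_0g\}$, because $(c_0-c)g$ has nonnegative Fourier coefficients. By (19),

$$
c_0\,g=(Y_\kappa-Y_{1+\kappa})^L+O\big(e^{-\kappa r/2}/L\big),
$$

and the error is negligible since $L\ge\kappa^{-3}$. Finally $\hat Y_\kappa\le\hat Y_0$, and $k=0$ does not contribute, so

$$
\{(Y_\kappa-Y_{1+\kappa})^L-g\}\le\{(Y_1-Y_{1+\kappa})^L\}.
$$

The function on the right is negligible, because $0\le Y_1-Y_{1+\kappa}\le\kappa e^{-r}$. The Coulomb tail therefore contributes at most $C\kappa Q_{12}$ to $I$.

The gain comes from $f_s$. For $r\le1$ we have $|f_s|\le C/R$, and for $r\ge1$ we have $f_s=-s^2/(2r^3)+O(r^{-5}+L^{-3})$. Introduce

$$
G(r)=\int_{\kappa^2}^1e^{-tr^2}dt=\frac{e^{-\kappa^2r^2}-e^{-r^2}}{r^2}.
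$$

For $1\le r\le1/\kappa$, both $\kappa G$ and $(1-e^{-\kappa r})/r^3$ equal $\kappa/r^2$ up to $O(\kappa^2/r+\kappa/r^3)$. For $r\ge1/\kappa$ both are $O(r^{-3})$. Together with (20), this gives

$$
\Big|(c-1)f_s-\frac{\kappa s^2}2G^L\Big|\le C\Big[\frac{\kappa\,1_{r\le1}}{R}+\frac{\kappa}{(1+r)^3}+\frac{\kappa^2}{(1+r)(1+\kappa r)^2}+\frac{1_{r\le L}}{L^3}\Big],
$$

which is negligible. With $Z^{(p)}_k=\sum_iq_iz_i^pe^{ik\cdot x_i}$, what remains of $I$ is

$$
\frac\kappa2\sum_{i,j}q_iq_j(z_i-z_j)^2G^L(x_{ij})=\frac\kappa A\sum_k\hat G(k)\Big[\mathrm{Re}\,Z_k^{(0)*}Z_k^{(2)}-|Z_k^{(1)}|^2\Big]. \tag{24}
$$

The transform $\hat G(k)=\pi\int_{\kappa^2}^1e^{-k^2/4t}\,dt/t$ is positive, and $\hat G(0)=2\pi\ln(1/\kappa)$. Keeping only $k=0$ in the negative term of (24) produces the gain in (22).

In the other term $k=0$ is absent, since $Z_0^{(0)}=0$. For $k\neq0$ we have $\hat G(k)\le Ck^{-1/2}e^{-k^2/8}$ uniformly in $\kappa$, so this term is at most

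$$
\frac{C\kappa}{A}\sum_{k\ne0}e^{-k^2/8}\Big(\frac{|Z_k^{(0)}|^2}{k}+|Z_k^{(2)}|^2\Big)\le C\kappa\,Q_{12}.
$$

The first part is bounded by the Fourier sum in (16). The second, after adding $k=0$, is a Gaussian pair sum covered by (23), with diagonal terms $O(\kappa N)$. This proves (22).

We must still check that $\langle Q_{12}\rangle\le CN$. By (17) only the primed sum is in question. Its mean is $\iint_{r\le1}\rho_1\rho_2/R$, where $\rho_a$ is the mean density of copy $a$. The Lieb-Thirring inequality, which allows a magnetic field [17], bounds $\int\rho^2$ in two dimensions, and $\int\rho^{5/3}$ in three, by $C\langle\sum_iK_i+N\rangle$. (The term $N$ arises from covering the periodic cell with a partition of unity.) For two planes this suffices, since the mean is at most $2\pi\|\rho_1\|_2\|\rho_2\|_2$ in terms of the in-plane densities.

For continuous $z$, cover the cell with overlapping blocks of $7\times7$ squares. Each pair with $r\le1$ lies in a common block. On each block, positivity of the Coulomb kernel and the Lieb-Oxford inequality give

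$$
\iint\frac{\rho_1\rho_2}{R}\le\sum_{a=1,2}\frac12\iint\frac{\rho_a\rho_a}{R}\le\sum_{a=1,2}\Big[\Big\langle\sum_{i<j}\frac1{R_{ij}}\Big\rangle_a+1.68\int\rho_a^{4/3}\Big].
$$

The latter inequality remains valid for a fluctuating number of particles [18]. Summing over the blocks, with $\rho^{4/3}\le\rho+\rho^{5/3}$ and (17), gives $CN$ again.

The mean of $\sum_iq_iz_i$ is $Nd(\xi_1-\xi_2)/2$. Equations (21) and (22) therefore imply

$$
\frac{\delta E}{N}\le C\kappa-\frac\pi8d^2(\xi_1-\xi_2)^2\,\kappa\ln\frac1\kappa . \tag{25}
$$

It remains to compare this with the variational principle. Let $\Gamma_1'$ and $\Gamma_2'$ be the reduced states of the two copies after the rotation. The rotation preserves the total entropy, so subadditivity gives $S(\Gamma_1')+S(\Gamma_2')\ge S(\Gamma_1)+S(\Gamma_2)$. On average over the domains, then,

$$
\mathcal F(\Gamma_1')+\mathcal F(\Gamma_2')\le2F_N+2\varepsilon N+\delta E .
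$$

Each $\Gamma_a'$ is a mixture of states with $0\le N'\le2N$ electrons, where $N'-N=\pm\frac12\sum_iq_i^z$. After rotation, the $q^z$ part of this sum has mean square $\langle\{c\}\rangle\le CN/\kappa^2$, by (20) and (23). The $q^x$ part has mean square at most $2N$, since $0\le\gamma_a\le1$. The mean of $|N'-N|$ is thus at most $CL/\kappa$. By (18), on average,

$$
\mathcal F(\Gamma_a')\ge F_N-CL^{3/2}/\kappa-T\ln(2N+1)\ge F_N-C\kappa N .
$$

The logarithm bounds the entropy of the distribution of $N'$, and the last step uses $L\ge\kappa^{-4}$. Since $\varepsilon\le\kappa$, we conclude that $\delta E\ge-C\kappa N$. Together with (25), this is Eq. (3).

The three statements combine into a simple picture of the ideal bilayer. The curves $\xi(V)$ are monotone, so they converge along subsequences as $N\to\infty$. Every such limit is continuous and odd, and first reaches 1 at a bias $V_c$ with

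$$
0<e^2\Lambda(d,n)\le V_c\le V_H+\Delta . \tag{26}
$$

For $d\ll r_0$ the lower bound behaves as $4e^2d^2/(3\sqrt\pi\,r_0^3)$. For all $d$ it is at least $V_H-4e^2\sqrt n$. Hence $V_c=2\pi e^2nd+O(1)$ at large separation, at every density.

We stress that (3) and (4) concern bulk equilibrium at fixed total density, with no metallic gate close enough to screen the dipolar tail. We have not evaluated $C$, and the domains that remove a small jump may be exponentially large. A finite sample, or one swept too fast to equilibrate, can therefore still show a sharp step. The numerical constants in $\Delta$ have not been optimized.

In summary, the instability found by CS for the fully transferred state extends to every nonzero imbalance, and the jump they proposed at finite bias does not occur in the bulk. In particular, the unequal-density phase of Ref. [7] cannot be a uniform equilibrium phase of the exact Hamiltonian. Likewise, two phases of a quantum well can coexist at fixed density only if they have the same dipole moment. The transition from two occupied layers to one does exist in the ideal bilayer: it lies in the window (26), and the minority density vanishes there continuously. How fast it vanishes remains an open question.

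---

[1] J. P. Eisenstein, L. N. Pfeiffer and K. W. West, Phys. Rev. B **50**, 1760 (1994).

[2] B. Skinner and B. I. Shklovskii, Phys. Rev. B **82**, 155111 (2010); arXiv:1007.5308.

[3] D. Zverevich, A. F. Morpurgo and A. Levchenko, arXiv:2607.27406.

[4] P. P. Ruden and Z. Wu, Appl. Phys. Lett. **59**, 2165 (1991).

[5] S. Conti and G. Senatore, arXiv:cond-mat/9609260.

[6] L. Zheng, M. W. Ortalano and S. Das Sarma, Phys. Rev. B **55**, 4506 (1997); arXiv:cond-mat/9609180.

[7] C. B. Hanna, D. Haas and J. C. Díaz-Vélez, Phys. Rev. B **61**, 13882 (2000); arXiv:cond-mat/0003109.

[8] Y. Katayama *et al.*, Phys. Rev. B **52**, 14817 (1995); see also X. Ying *et al.*, Phys. Rev. B **52**, R11611 (1995).

[9] A. R. Goñi *et al.*, Phys. Rev. B **65**, 121313 (2002); arXiv:cond-mat/0106472.

[10] F. A. Reboredo and C. R. Proetto, Phys. Rev. B **67**, 115325 (2003); arXiv:cond-mat/0211344.

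[11] B. Spivak and S. A. Kivelson, Phys. Rev. B **70**, 155114 (2004); see also R. Jamei, S. Kivelson and B. Spivak, Phys. Rev. Lett. **94**, 056805 (2005).

[12] M. Biskup, L. Chayes and S. A. Kivelson, Commun. Math. Phys. **274**, 217 (2007).

[13] M. Biskup and N. Crawford, arXiv:1011.1620.

[14] E. H. Lieb, N. Rougerie and J. Yngvason, Commun. Math. Phys. **365**, 431 (2019).

[15] J. G. Conlon, E. H. Lieb and H.-T. Yau, Commun. Math. Phys. **116**, 417 (1988).

[16] G. M. Graf and D. Schenker, Commun. Math. Phys. **174**, 215 (1995).

[17] E. H. Lieb and R. Seiringer, *The Stability of Matter in Quantum Mechanics* (Cambridge University Press, 2010), Chap. 4.

[18] E. H. Lieb and S. Oxford, Int. J. Quantum Chem. **19**, 427 (1981); M. Lewin, E. H. Lieb and R. Seiringer, arXiv:2203.12473, Theorem 1 and the remark following it.
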